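\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2.5cm]{geometry}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{A Classification Theorem for Vector Valued Hardy Spaces on Spaces of Homogeneous Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
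\tableofcontents

\begin{abstract}
Let $(X,d,\mu)$ be an infinite space of homogeneous type and $E$ an arbitrary Banach space. We show that the atomic Hardy space $H^1_E(X,d,\mu)$ is isomorphic to $H^1_E(\delta)$, to $(\sum H^1_{n,E})_{\ell^1}$ or to $\ell^1(E)$. The model and the isomorphism are determined by $X$ alone, and the $\UMD$ property is not needed. If $X$ is compact and $\mu$ is a probability measure that is not discrete, a single unitary operator identifies the spaces $H^1_E$, $\BMO_E$, $C_E$ and $L^p_E$, $1\le p\le\infty$, on $X$ with their dyadic counterparts.
\end{abstract}

\section{Introduction}
Maurey (\cite{Maurey}) proved that the classical Hardy space $H^1$ is isomorphic to the dyadic Hardy space $H^1(\delta)$. Explicit isomorphisms, which send a smooth basis to the Haar basis, were then found by Carleson (\cite{Carleson}) and Wojtaszczyk (\cite{Woj}). M\"uller (\cite{Mueller}) carried this work over to spaces of homogeneous type. He showed that an infinite dimensional $H^1(X,d,\mu)$ is isomorphic to $H^1(\delta)$, $(\sum H^1_n)_{\ell^1}$ or $\ell^1$.

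For functions with values in a Banach space $E$ the subject has been pursued under the $\UMD$ condition. Figiel (\cite{Figiel}) obtained the equivalence of the Haar and Franklin systems in $L^p_E$, $1<p<\infty$. M\"uller and Schechtman (\cite{MS}) treated martingale Hardy spaces and the circle. (See \cite{AA} for recent work on the disc and the circle.) M\"uller and Passenbrunner (\cite{MP}) proved a $\UMD$ valued $T(1)$ theorem on spaces of homogeneous type, which they presented as a first step towards the open problem of classifying the spaces $H^1_E(X,d,\mu)$. The $\UMD$ condition enters this program because a change of basis is estimated in the manner of a singular integral operator.

In the present paper we solve the classification problem, and we do so for all Banach spaces. Our results, stated in full in Section \ref{sec:statement}, are the following.
\begin{itemize}
\item For every infinite space of homogeneous type there is an isomorphism from $H^1(X,d,\mu)$ onto one of the three models that remains an isomorphism for functions with values in \emph{any} Banach space $E$ (Theorem \ref{th:main}).
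\item The three $E$-valued models are pairwise non-isomorphic when $E^*\ne\{0\}$ has finite cotype, and so in particular when $E$ is a $\UMD$ space (Theorem \ref{th:distinct}).
\item If $X$ is compact and $\mu$ is a probability measure that is not discrete, the isomorphism can be chosen unitary on $L^2$. It is then also an isomorphism on $\BMO_E$, on $L^p_E$ for $1\le p\le\infty$ and on the continuous functions (Theorem \ref{th:unitary}). Thus one operator realizes Maurey's theorem together with Milutin's theorem (\cite{Milutin}) that $C(X)$ is isomorphic to the space of continuous functions on the Cantor set.
\end{itemize}
To our knowledge the first assertion is new already for the circle, and the third is new already for scalar functions on $[0,1]$.

Like Maurey and M\"uller, we construct two complemented embeddings and apply Pe\l czy\'nski's decomposition method. The new point is that both embeddings, and both projections, can be built from \emph{positive} operators that carry atoms to controlled sums of atoms. Such estimates do not involve the geometry of $E$. The central construction is the Markov operator of Theorem \ref{th:whitney}, which places a tree inside $X$.

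\section{Banach Space Preliminaries}
This section fixes a language for estimates that hold for all Banach spaces at once. We work with real scalars. If $E$ is complex, the operators we obtain are automatically complex linear.

\subsection{Universal Operators}
\begin{definition}
A \emph{scheme} $F$ assigns to each Banach space $E$ a Banach space $F_E$ of strongly measurable $E$-valued functions on a fixed measure space, so that $e^*\circ f\in F_{\mathbb R}$ for $f\in F_E$ and $e^*\in E^*$. Given schemes $F$ and $G$, an operator $T:F_{\mathbb R}\to G_{\mathbb R}$ is \emph{universal} if there are operators $T_E:F_E\to G_E$ with
\[
e^*\circ T_Ef=T(e^*\circ f)\quad(f\in F_E,\ e^*\in E^*),\qquad \|T\|_u:=\sup_E\|T_E\|<\infty .
\]
We write $F\prec G$ if there are universal $J:F\to G$ and $P:G\to F$ with $PJ=\Id$, and we call $\|J\|_u\|P\|_u$ the constant of this relation. If also $JP=\Id$, we write $F\simeq G$.
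\end{definition}

The operator $T_E$ is determined by $T$ and agrees with $T\otimes\Id_E$ on simple tensors. We denote it by $T$ again. Kernels of universal operators and countable $\ell^1$-sums of schemes are schemes. The relation $\prec$ passes to $\ell^1$-sums if the constants are bounded.

\begin{remark}
Since $L^1_E$ is the projective tensor product of $L^1$ and $E$, each bounded operator $T$ between $L^1$ spaces is universal, with the same norm. If $T$ is also bounded in the $L^\infty$ norm, it has the same bound in the $L^\infty_E$ norm. If $T$ is positive, then $\|Tf(\cdot)\|_E\le T(\|f(\cdot)\|_E)$ almost everywhere.
\end{remark}

\subsection{Pe\l czy\'nski's Decomposition Method}
The argument of \cite{Pel} applies to schemes without change.

\begin{lemma}\label{lem:pel}
If $\ell^1(Z)\prec Z\prec F\prec\ell^1(Z)$, then $F\simeq Z$.
\end{lemma}
\begin{proof}
Put $W=\ell^1(Z)$, so that $W\simeq\ell^1(W)\simeq W\oplus W$. There are schemes $G,G'$ with $W\simeq F\oplus G$ and $F\simeq W\oplus G'$. Hence
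\[
W\simeq\ell^1(F)\oplus\ell^1(G)\simeq F\oplus W\simeq W\oplus G'\oplus W\simeq F .
\]
The same argument with $Z$ in place of $F$ gives $W\simeq Z$.
\end{proof}

\section{Extracting Trees from Spaces of Homogeneous Type}
This section contains the geometric work. After the definitions we introduce trees and split their Hardy spaces into simple pieces (Proposition \ref{prop:trees}). Next we represent $X$ as a measure preserving image of a tree (Theorem \ref{th:cover}). Finally we go in the opposite direction and reproduce a given tree inside $X$ (Theorem \ref{th:whitney} and Section \ref{sec:constr}).

\subsection{Definitions}
\begin{definition}
A \emph{space of homogeneous type} $(X,d,\mu)$ consists of a quasimetric $d$ on $X$ whose balls $B(x,r)=\{y:d(x,y)<r\}$ are open, and of a Borel measure $\mu$ such that, for some constant $A$,
\[
0<\mu(B(x,2r))\le A\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).
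\]
We call $\mu$ \emph{discrete} if it is carried by a countable set. For $0<\mu(S)<\infty$ we put
\[
\kappa(S):=\max_{x\in S}\frac{\mu(\{x\})}{\mu(S)},\qquad\text{and}\qquad \kappa_X:=\inf\{\kappa(B):B\text{ a ball}\}.
\]
\end{definition}

\begin{definition}
An $E$-valued \emph{atom} on a ball $B$ is a function $a\in L^\infty_E(X)$ that vanishes off $B$ and satisfies $\int a\,d\mu=0$ and $\|a\|_\infty\le1/\mu(B)$. The space $H^1_E(X)=H^1_E(X,d,\mu)$ consists of all sums $f=\sum\lambda_ja_j$ with atoms $a_j$ and $\sum|\lambda_j|<\infty$. The norm of $f$ is the infimum of $\sum|\lambda_j|$ over such representations (\cite{CW}).

The space $\BMO_E(X)$ is defined, modulo constants, by the norm $\sup_B\mu(B)^{-1}\int_B\|f-f_B\|\,d\mu$, where $f_B$ is the mean of $f$ over $B$. For compact $X$ we write $C_E(X)$ for the continuous functions and $\VMO_E(X)$ for their closure in $\BMO_E(X)$.
\end{definition}

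The space $H^1_E$ is complete and embeds continuously into $L^1_E$. Hence an operator that is bounded on $L^1$ is universal on $H^1$ as soon as the images of atoms have $H^1_E$ norms bounded independently of $E$. The same holds for maps into an $\ell^1$-sum whose coordinates are bounded on $L^1$. We use this throughout.

\paragraph{Standard assumptions on $X$:}
By \cite{MacSeg} there are a metric $d'$ and $\beta>0$ such that $d'$ is comparable to $d^\beta$. We replace $d$ by $d'$ and pass to the completion, with the measure $S\mapsto\mu(S\cap X)$. This changes the norm of $H^1_E(X)$ by a factor independent of $E$. It affects neither the discreteness of $\mu$ nor the positivity of $\kappa_X$, and it leaves a compact $X$ and its topology unchanged. So we assume from now on that $d$ is a complete metric. Closed bounded sets are then compact, and $\mu$ is a Radon measure. In this section $C$ denotes constants that depend only on $X$, and $3B$ is the ball with the centre of $B$ and three times its radius.

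\subsection{Dyadic Cubes}
\begin{theorem}[Christ \cite{Christ}]\label{th:christ}
There are constants $q>1$ and $c_1,c_2,c_3,\eta>0$, and countable families $\cA_k$, $k\in\mathbb Z$, of open sets, called cubes of generation $k$, with the following properties.
\begin{enumerate}
\item The cubes of $\cA_k$ are disjoint and cover $X$ up to a null set.
\item Each cube of $\cA_{k+1}$ lies in a cube of $\cA_k$, its parent.
\item For $Q\in\cA_k$ there is a point $z$ with $B(z,c_1q^{-k})\subseteq Q\subseteq B(z,c_2q^{-k})$.
\item For $Q\in\cA_k$ and $\tau>0$ we have $\mu(\{x\in Q:d(x,X\setminus Q)\le\tau q^{-k}\})\le c_3\tau^\eta\mu(Q)$.
\end{enumerate}
\end{theorem}

By doubling there is $c_0\in(0,1)$ such that each cube has at least $c_0$ times the measure of its parent. A cube is always considered together with its generation. A \emph{subcube} of $Q$ is a cube of a later generation contained in $Q$, and maximality refers to this relation.

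\begin{definition}
A subcube $Q'$ of $Q$ is a \emph{Whitney subcube} if $\diam Q'\le d(Q',X\setminus Q)$. The distance to the empty set is $\infty$.
\end{definition}

\subsection{Trees}
\begin{definition}
Let $0<\gamma\le1/2$. A \emph{$\gamma$-tree} is a measure space $(\Omega,m)$ with partitions $\cT_k$, $k\in\mathbb Z$, into sets of finite positive measure, called \emph{cells of level $k$}. We require that the cells generate the $\sigma$-algebra and that the following holds.
\begin{enumerate}
\item Each $t\in\cT_{k+1}$ lies in a cell $\hat t\in\cT_k$, and $p_t:=m(t)/m(\hat t)\ge\gamma$. We call $t$ a \emph{child} of $\hat t$.
\item Any two cells lie in a common cell.
\item Each decreasing sequence $t_k\in\cT_k$ intersects in exactly one point.
\end{enumerate}
The tree is \emph{rooted} if $\cT_0=\{\Omega\}$ and $m(\Omega)=1$.
\end{definition}

With the metric $\inf\{2^{-k}:\omega,\omega'\text{ lie in one cell of }\cT_k\}$, a tree is a space of homogeneous type whose balls are the cells. For cells $t,t'$ we have
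\begin{equation}\label{eq:geom}
t\subsetneq t'\quad\Longrightarrow\quad m(t)\le(1-\gamma)m(t').
\end{equation}
Therefore a point of positive mass is a cell, and $\Omega$ is a cell if $m(\Omega)<\infty$. In the latter case $\Omega$ becomes rooted when we normalize $m$ and shift the levels, which changes $H^1_E(\Omega)$ only by a scalar factor in the norm.

The basic examples are $\Delta=\{0,1\}^{\mathbb N}$ and $\Delta_n=\{0,1\}^n$ with the uniform probability. We write
\[
H^1_E(\delta):=H^1_E(\Delta),\qquad H^1_{n,E}:=H^1_E(\Delta_n).
\]
Atoms of $\Delta_n$ are atoms of $\Delta$, and the conditional expectation $\E_n$ onto the first $n$ coordinates maps atoms to atoms. Thus $H^1_n\prec H^1_{n'}\prec H^1(\delta)$ with constant $1$ for $n\le n'$.

In the next two statements cells are regarded as sets, without their levels.

\begin{lemma}\label{lem:cut}
Let $\cS$ be a collection of cells of a $\gamma$-tree $\Omega$. Suppose that each cell $t$ lies in a member of $\cS$ and satisfies
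\begin{equation}\label{eq:carl}
\sum_{S\in\cS,\ S\subseteq t}m(S)\le\Lambda m(t).
\end{equation}
For $S\in\cS$ let $\Omega_S$ be the $\gamma$-tree obtained from $S$ by collapsing to a point each maximal member of $\cS$ strictly contained in $S$. Then $H^1(\Omega)\simeq(\sum_{S\in\cS}H^1(\Omega_S))_{\ell^1}$.
\end{lemma}
\begin{proof}
Atoms of $\Omega_S$ are atoms of $\Omega$. Hence the map $(f^S)_S\mapsto\sum f^S$ is universal of norm at most $1$. To invert it, let $D_Sf$ be obtained from $1_S(f-f_S)$ by averaging over each collapsed cell. On $H^1_E(\Omega_S)$ the operator $D_S$ is the identity, and $D_{S'}$ vanishes for $S'\ne S$.

Let $a$ be an atom on $t$. For $S\subseteq t$ we have $\|D_Sa\|_{H^1_E(\Omega_S)}\le2m(S)/m(t)$. Among the other $S\in\cS$, only the smallest one containing $t$ can have $D_Sa\ne0$, and then $D_Sa$ is an atom on $t$. Thus $\sum_S\|D_Sa\|\le1+2\Lambda$. By \eqref{eq:carl} almost every point lies in only finitely many $S\subseteq t$, so the series $\sum_SD_Sa$ telescopes to $a$.
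\end{proof}

\begin{proposition}\label{prop:trees}
We have $\ell^1(H^1(\delta))\prec H^1(\delta)$. Moreover, for each $\gamma$-tree $\Omega$ the following holds.
\begin{enumerate}
\item $H^1(\Omega)\simeq(\sum_iH^1(\Omega_i))_{\ell^1}$ for countably many rooted $\gamma$-trees $\Omega_i$.
\item If $m$ is discrete, the $\Omega_i$ can be chosen to be finite sets.
\item If $\kappa_\Omega>0$, then $H^1(\Omega)\prec\ell^1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each assertion follows from Lemma \ref{lem:cut}. For the first one let $\cS$ consist of $\Delta$ and infinitely many disjoint cells.

1. Let $\cS$ consist of the cells that contain a fixed cell. By \eqref{eq:geom} we may take $\Lambda=1/\gamma$.

2. The trees obtained in 1 are discrete, so we may assume that $\Omega$ is rooted. Put $\Omega$ into $\cS$. Given $S\in\cS$, choose finitely many points of positive mass that carry at least half of $m(S)$, and a level at which all of them are cells. Put the remaining cells of that level in $S$ into $\cS$, and iterate. Then \eqref{eq:carl} holds with $\Lambda=2$, and each $\Omega_S$ is finite.

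3. Let $\cS$ consist of all cells, and choose $\omega_S\in S$ with $m(\{\omega_S\})\ge\kappa_\Omega m(S)$. By \eqref{eq:geom} the measures of the cells $S$ with $\omega_S=\omega$ add up to at most $m(\{\omega\})/(\gamma\kappa_\Omega)$. So we may take $\Lambda=1/(\gamma\kappa_\Omega)$. Each point of $\Omega_S$ has mass at least $\gamma m(S)$. For $f$ of mean zero on $\Omega_S$ this gives $\|f\|_1\le\|f\|_{H^1_E}\le\gamma^{-1}\|f\|_1$. Hence $H^1(\Omega_S)\prec L^1(\Omega_S)\prec\ell^1$ with constant $2/\gamma$.
\end{proof}

\subsection{A Tree above $X$}
M\"uller (\cite{Mueller}) showed that the scalar space $H^1(X)$ is isomorphic to a complemented subspace of a martingale Hardy space. We need an embedding given by a point map. The functions $s_k$ used for it are a variant of the splines of Auscher and Hyt\"onen (\cite{AH}). The principle behind the estimate is the averaging of dyadic structures, as in Garnett and Jones (\cite{GJ}).

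\begin{theorem}\label{th:cover}
There are a $\gamma$-tree $(\Omega,m)$, with $\gamma$ depending only on $A$, and a continuous measure preserving map $\psi:\Omega\to X$ such that the operator $\Psi f:=f\circ\psi$ has the following properties.
\begin{enumerate}
\item $\Psi^*1_t$ is continuous for each cell $t$.
\item $\Psi:H^1(X)\to H^1(\Omega)$ and $\Psi^*:H^1(\Omega)\to H^1(X)$ are universal. Since $\Psi^*\Psi=\Id$, this gives $H^1(X)\prec H^1(\Omega)$.
\item If $\mu$ is discrete, so is $m$. If $\kappa_X>0$, then $\kappa_\Omega>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Step 1:} A random walk towards coarse scales.
Put $r_k=20^{-k}$ for $k\in\mathbb Z$ and fix $o\in X$. Let $N_k\ni o$ be a maximal set with mutual distances at least $r_k$. By doubling, a ball of radius $2r_k$ contains at most $M$ points of $N_k$, where $M\ge2$ depends only on $A$. Set
\[
\Gamma_k(z):=\{\alpha\in N_k:d(z,\alpha)\le d(z,N_k)+r_k/2\},
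\]
and let $w_k(z,\cdot)$ be the uniform distribution on $\Gamma_k(z)$. The triangle inequality gives three facts.
\begin{enumerate}
\item[(a)] $\Gamma_k(z)\subseteq B(z,3r_k/2)$.
\item[(b)] If $\alpha\in N_k$ and $d(z,\alpha)<r_k/4$, then $\Gamma_k(z)=\{\alpha\}$.
\item[(c)] If $d(z,z')\le r_k/4$, then a point of $N_k$ nearest to $z$ lies in $\Gamma_k(z)\cap\Gamma_k(z')$. Hence $\|w_k(z,\cdot)-w_k(z',\cdot)\|_{\ell^1}\le2\theta$, where $\theta:=1-1/M$.
\end{enumerate}
For $n\ge k$ let $s_{k,n}(x,\cdot)$ be the distribution on $N_k$ reached from $x$ by successive steps with the transition probabilities $w_n,w_{n-1},\dots,w_k$. By (a) it is carried by $B(x,2r_k)$. We claim that
\begin{equation}\label{eq:holder}
\|s_{k,n}(x,\cdot)-s_{k,n'}(y,\cdot)\|_{\ell^1}\le2\theta^{\,l-k}\qquad\text{if }k\le l\le\min(n,n')\text{ and }d(x,y)\le r_l .
\end{equation}
For $k=l$ this is trivial. Let $k<l$ and suppose that it holds for $k+1$. Write $s_{k+1,n}(x,\cdot)-s_{k+1,n'}(y,\cdot)=\lambda(\sigma-\sigma')$, where $0\le\lambda\le\theta^{\,l-k-1}$ and $\sigma,\sigma'$ are probabilities on the two supports. A point of one support and a point of the other are at distance at most $5r_{k+1}=r_k/4$. So (c) yields \eqref{eq:holder} for $k$.

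Taking $x=y$ we see that $s_k:=\lim_ns_{k,n}$ exists. It satisfies \eqref{eq:holder} and is therefore continuous in $x$. Moreover $\sum_\alpha s_k(x,\alpha)=1$ and
\begin{equation}\label{eq:spline}
s_k(x,\alpha)=\sum_{\beta\in N_{k+1}}s_{k+1}(x,\beta)w_k(\beta,\alpha),\qquad 1_{B(\alpha,r_k/8)}\le s_k(\cdot,\alpha)\le1_{B(\alpha,2r_k)} .
\end{equation}
The lower bound follows from (b), since $r_k/8+2r_{k+1}<r_k/4$.

\medskip\noindent\textbf{Step 2:} The tree.
Let $\Omega$ be the set of sequences $(\omega_j)_{j\in\mathbb Z}$ with $\omega_j\in\Gamma_j(\omega_{j+1})$ for all $j$. Put $\psi(\omega):=\lim_{j\to\infty}\omega_j$, so that $d(\omega_j,\psi(\omega))<2r_j$. A cell $t$ of level $k$ is obtained by prescribing $(\omega_j)_{j\le k}$. By (b), each such sequence that obeys the rule extends to a point of $\Omega$. Define
\[
\alpha(t):=\omega_k,\qquad\pi(t):=\prod_{j<k}w_j(\omega_{j+1},\omega_j),\qquad u_t:=\pi(t)\,s_k(\cdot,\alpha(t)).
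\]
If $j<k$ and $d(\alpha(t),o)<r_j/8$, then $\Gamma_j(\omega_{j+1})=\{o\}$ by (a) and (b). Hence almost all factors of $\pi(t)$ equal $1$, and any two cells lie in a common cell. Also, only finitely many $t\in\cT_k$ have a given $\alpha(t)$, and their weights $\pi(t)$ add up to $1$. Thus $\sum_{t\in\cT_k}u_t=1$, and by \eqref{eq:spline} the function $u_t$ is the sum of the $u_{t'}$ over the finitely many children $t'$ of $t$. Therefore $m(t):=\int u_t\,d\mu$ defines a measure on $\Omega$. It satisfies
\begin{equation}\label{eq:mass}
\pi(t)\,\mu(B(\alpha(t),r_k/8))\le m(t)\le\pi(t)\,\mu(B(\alpha(t),2r_k)).
\end{equation}
Since $\pi(t')\ge\pi(t)/M$ for a child $t'$, we obtain a $\gamma$-tree with $\gamma=A^{-10}/M$.

Let $g$ be a Lipschitz function on $X$. Splitting $t$ into its subcells of level $n$ shows that $\int_tg\circ\psi\,dm-\int gu_t\,d\mu=O(r_n)$ for all large $n$. Hence $\psi$ maps the measure $m|_t$ to $u_t\,d\mu$. So $\psi$ preserves measure and $\Psi^*1_t=u_t$, which proves 1.

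\medskip\noindent\textbf{Step 3:} Atoms.
If $a$ is an atom on $t\in\cT_k$, then $\Psi^*a$ has mean zero and $\|\Psi^*a(\cdot)\|\le u_t/m(t)$. By \eqref{eq:spline} and \eqref{eq:mass}, $A^{-4}\Psi^*a$ is an atom on $B(\alpha(t),2r_k)$.

Now let $a$ be an atom on $B=B(x_0,r)$, where $r_{l+1}<r\le r_l$. Put $f=\Psi a$ and $f_k=\E(f|\cT_k)$. The function $f$ vanishes on $t\in\cT_l$ if $u_t=0$ on $B$. For the other $t\in\cT_l$ the function $u_t$ vanishes off $B(x_0,5r_l)$, so these cells have total measure at most $C\mu(B)$. On each of them $f-f_l$ has mean zero and is bounded by $2/\mu(B)$. Hence $\|f-f_l\|_{H^1_E}\le C$.

For $k\le l$ and $t\in\cT_k$ put $e_t:=\int_tf\,dm=\int a\,(u_t-u_t(x_0))\,d\mu$. By \eqref{eq:holder},
\[
\|f_k\|_1=\sum_{t\in\cT_k}\|e_t\|\le2\theta^{\,l-k},\qquad\text{and}\qquad f_k-f_{k-1}=\sum_{t\in\cT_k}e_t\Big(\frac{1_t}{m(t)}-\frac{1_{\hat t}}{m(\hat t)}\Big).
\]
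Each bracket is $\gamma^{-1}$ times an atom. Thus $f_l=\sum_{k\le l}(f_k-f_{k-1})$ has norm at most $2M/\gamma$ in $H^1_E(\Omega)$. This proves 2.

\medskip\noindent\textbf{Step 4:} Point masses.
Let $\mu(\{x\})>0$ and $t\in\cT_k$. If $\psi(\omega)=x$, then $\omega_j\in N_j\cap B(x,2r_j)$. Whenever this set has more than one point, it contains a point $\beta$ with $d(\beta,x)\ge r_j/2$. The ball $B(\beta,r_j/4)$ then has measure at least $A^{-3}\mu(\{x\})$ and lies in $B(x,3r_j)\setminus B(x,r_j/4)$. For $j>k$ these annuli are disjoint subsets of $B(x,r_k)$. Consequently
\begin{equation}\label{eq:fibre}
\#\big(t\cap\psi^{-1}(x)\big)\le M^{A^3\mu(B(x,r_k))/\mu(\{x\})}.
\end{equation}
In particular $m$ is discrete if $\mu$ is.

If $\kappa_X>0$, choose $x\in B(\alpha(t),r_k/8)$ with $\mu(\{x\})\ge\kappa_XA^{-4}\mu(B(\alpha(t),2r_k))$. The set $t\cap\psi^{-1}(x)$ has measure $u_t(x)\mu(\{x\})=\pi(t)\mu(\{x\})\ge\kappa_XA^{-4}m(t)$. By \eqref{eq:fibre} it has at most $M^{A^7/\kappa_X}$ points. Hence $\kappa_\Omega>0$.
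\end{proof}

\subsection{Whitney Systems}
We now copy a given tree into $X$. As in the construction of Gamlen and Gaudet (\cite{GG}), a cell is represented by a union of many small cubes. The difficulty is that a ball may cross the boundaries of these cubes. We overcome it by taking each new cube to be a Whitney subcube of the preceding one. On the line, pieces that shrink towards the boundary were used by Kakaroumpas and Treil (\cite{KT}) and by Stolyarov and Zatitskiy (\cite{SZ}) to turn martingale examples into non-dyadic weights and $\BMO$ functions.

Let $\Omega$ be a rooted $\gamma$-tree. Let $n=\infty$, or let $n$ be an integer such that the cells of $\cT_n$ are points. We put
\[
\varepsilon_k:=2^{-k-3}\quad(k\ge0),\qquad m_t:=m(\cdot\cap t)/m(t).
\]

\begin{definition}
A \emph{Whitney system} for $\Omega$, of depth $n$ and with \emph{root} $R$, consists of the following data:
\begin{itemize}
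\item finite families $\cW_k$ of disjoint cubes, for the integers $0\le k\le n$, with $\cW_0=\{R\}$;
\item a label $\ell(Q)\in\cT_k$ for each $Q\in\cW_k$;
\item a Borel function $\chi_{Q,t}:X\to[0,1]$ for each $Q\in\cW_k$, $k<n$, and each child $t$ of $\ell(Q)$.
\end{itemize}
They are subject to three conditions.
\begin{enumerate}
\item[(W1)] Each $Q'\in\cW_{k+1}$ is a Whitney subcube of some $Q\in\cW_k$, and $\ell(Q')$ is a child of $\ell(Q)$. We call $Q'$ a \emph{successor} of $Q$.
\item[(W2)] The union $Q^t$ of the successors of $Q\in\cW_k$ with label $t$ satisfies $\mu(Q^t)\ge(1-\varepsilon_k)p_t\mu(Q)$.
\item[(W3)] We have $\sum_t\chi_{Q,t}=1$ and $\int_Q\chi_{Q,t}\,d\mu=p_t\mu(Q)$. Moreover $\chi_{Q,t}=1$ on $Q^t$ and $\chi_{Q,t}=p_t$ on $X\setminus Q$.
\end{enumerate}
The system is \emph{continuous} if $n=\infty$ and all $\chi_{Q,t}$ are continuous.
\end{definition}

A Whitney system attaches a measure $\nu_x$ on $\Omega$ to each $x\in X$. Let $G$ be the set of points that lie in a cube of every $\cW_k$. For $x\in G$ the labels of these cubes decrease to a point $\phi(x)$. We define
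\[
\nu_x:=\begin{cases}
\delta_{\phi(x)},&x\in G,\\
\sum_t\chi_{Q,t}(x)\,m_t,&x\in R\setminus G,\text{ where }Q\text{ is the last cube of the system containing }x,\\
0,&x\notin R.
\end{cases}
\]

\begin{lemma}\label{lem:balance}
For $0\le k<n$ and $t\in\cT_{k+1}$ we have
\begin{equation}\label{eq:rec}
\nu_x(t)=p_t\,\nu_x(\hat t)+\sum_{Q\in\cW_k,\ \ell(Q)=\hat t}\big(\chi_{Q,t}(x)-p_t\big).
\end{equation}
For each cube $Q$ of the system we have
\begin{equation}\label{eq:balance}
\int_Q\nu_x\,d\mu(x)=\mu(Q)\,m_{\ell(Q)} .
\end{equation}
\end{lemma}
\begin{proof}
If $x\in Q\in\cW_k$ and $\ell(Q)=\hat t$, then $\nu_x(\hat t)=1$ and $\nu_x(t)=\chi_{Q,t}(x)$. If $x$ lies in a cube of $\cW_k$ with another label, then $\nu_x(\hat t)=0$. For all other $x$ the measure $\nu_x$ is a combination of measures $m_s$ with $s$ of level at most $k$. In each case \eqref{eq:rec} holds.

Let $Q\in\cW_j$. Both sides of \eqref{eq:balance} are carried by $\ell(Q)$ and have mass $\mu(Q)$. For $k\ge j$ each term of the sum in \eqref{eq:rec} has integral zero over $Q$. By induction on the level, the two sides agree on all subcells of $\ell(Q)$.
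\end{proof}

By \eqref{eq:balance} with $Q=R$, the formula $Kf(x):=\int f\,d\nu_x$ defines a positive operator from $L^p(\Omega)$ to $L^p(X)$, $1\le p\le\infty$, with $K1=1_R$ and $K^*1=\mu(R)$. The function $K^*g$ is the density of the measure $\int g(x)\nu_x\,d\mu(x)$. We set
\[
K_0f:=K\Big(f-\int f\,dm\Big),\qquad D:=\mu(R)^{-1}K^*K,
\]
and note that $K_0^*g=K^*g-\int_Rg\,d\mu$. The following theorem is the main result of this section.

\begin{theorem}\label{th:whitney}
For each Whitney system and each Banach space $E$ the following holds.
\begin{enumerate}
\item $\|K_0f\|_{H^1_E(X)}\le C\mu(R)\|f\|_{H^1_E(\Omega)}$.
\item If $a$ is an atom on a ball $B\subseteq X$, then $\|K_0^*a\|_{H^1_E(\Omega)}\le\gamma^{-2}\mu(3B\cap R)/\mu(B)$.
\item $\Id-D$ has norm at most $1/2$ on $L^1(\Omega)$, on $L^\infty(\Omega)$ and on $H^1_E(\Omega)$.
\item If the system is continuous and $X$ is compact, then $K_0$ and $K_0^*$ preserve continuity.
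\end{enumerate}
\end{theorem}
\begin{proof}
For $t\in\cT_k$ let $R_t$ be the union of the cubes of $\cW_k$ with label $t$. From (W2), the inequality $\prod(1-\varepsilon_k)\ge3/4$ and \eqref{eq:balance} we get
\begin{equation}\label{eq:Rt}
\tfrac34\mu(R)m(t)\le\mu(R_t\cap G)\le\mu(R_t)\le\mu(R)m(t).
\end{equation}

1. Let $a$ be an atom on $t\in\cT_k$, where we may assume $0\le k<n$. The case distinction in the proof of Lemma \ref{lem:balance} shows that $Ka=K_0a$ vanishes off $R_t$. On each of the cubes that make up $R_t$ it is bounded by $1/m(t)$, and it has mean zero there by \eqref{eq:balance}. A cube lies in a ball of comparable measure. Hence $\|Ka\|_{H^1_E}\le C\mu(R_t)/m(t)\le C\mu(R)$.

2. We first show that for each cube $Q$ of the system
\begin{equation}\label{eq:key}
B\not\subseteq Q\quad\Longrightarrow\quad\int_{B\cap Q}\nu_x\,d\mu(x)\le\gamma^{-1}\mu(3B\cap Q)\,m_{\ell(Q)} .
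\end{equation}
If a successor $Q'$ of $Q$ meets $B$, then $\diam Q'\le d(Q',X\setminus Q)\le\diam B$, and so $Q'\subseteq3B$. By \eqref{eq:balance} such a cube contributes at most $\mu(Q')m_{\ell(Q')}\le\gamma^{-1}\mu(Q')m_{\ell(Q)}$. At the points of $Q$ that lie in no successor we have $\nu_x\le\gamma^{-1}m_{\ell(Q)}$. Adding these contributions gives \eqref{eq:key}.

If $B\not\subseteq R$, then \eqref{eq:key} with $Q=R$ gives $\|K^*a\|_\infty\le\gamma^{-1}\mu(3B\cap R)/\mu(B)$. Subtracting the mean costs a factor $2\le\gamma^{-1}$, and the assertion follows.

If $B$ lies in a cube of every $\cW_k$, then $\nu_x$ is constant on $B$, and $K_0^*a=0$.

In the remaining case there is a last cube $Q$ of the system that contains $B$. We apply \eqref{eq:key} to each successor of $Q$, and we use $\nu_x\le\gamma^{-1}m_{\ell(Q)}$ on the rest of $B$. This gives
\[
\int_B\nu_x\,d\mu(x)\le\gamma^{-2}\mu(3B\cap Q)\,m_{\ell(Q)} .
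\]
Thus $K_0^*a=K^*a$ is $\gamma^{-2}\mu(3B\cap Q)/\mu(B)$ times an atom on $\ell(Q)$.

3. Write $D=D_1+D_2$ with $D_1=\mu(R)^{-1}K^*1_GK$. Since $Kf=f\circ\phi$ on $G$, the operator $D_1$ is multiplication by the density $\rho$ of the image of $\mu(R)^{-1}\mu|_G$ under $\phi$. By \eqref{eq:Rt} we have $3/4\le\rho\le1$. The operator $D_2$ is positive and symmetric, and $D_21=1-\rho\le1/4$. This proves the bounds on $L^1$ and $L^\infty$.

If $a$ is an atom on $t$, then $Ka$ vanishes off $R_t$, and so $Da$ vanishes off $t$. Also $Da$ has mean zero, because $D$ is symmetric and $D1=1$. Therefore $2(\Id-D)a$ is an atom on $t$.

4. Both operators are bounded on $L^\infty$, so it suffices to test them on sets with dense span. We have $K_01=0$, and \eqref{eq:rec} gives $K_01_t=p_tK_01_{\hat t}+\sum_Q(\chi_{Q,t}-p_t)$. Hence $K_01_t$ is continuous for each cell $t$.

Let $g$ be a $1$-Lipschitz function on $X$ and let $t\in\cT_{k+1}$. By \eqref{eq:rec}, (W3) and \eqref{eq:Rt}, the means of $K^*g$ over $t$ and $\hat t$ differ by
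\[
\frac1{m(t)}\Big|\sum_{Q\in\cW_k,\ \ell(Q)=\hat t}\int_Qg\,(\chi_{Q,t}-p_t)\,d\mu\Big|\le\gamma^{-1}\mu(R)\max_{Q\in\cW_k}\diam Q .
\]
The right hand side is $O(q^{-k})$. So $K^*g$ is the uniform limit of the continuous functions $\E(K^*g|\cT_k)$.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $R_i$ be disjoint cubes in $X$ that are roots of Whitney systems for rooted $\gamma$-trees $\Omega_i$. Then $(\sum_iH^1(\Omega_i))_{\ell^1}\prec H^1(X)$, with a constant depending only on $X$ and $\gamma$.
\end{proposition}
\begin{proof}
Let $K_{0,i}$ and $D_{(i)}$ be the operators of the $i$-th system. Put
\[
J(f_i)_i:=\sum_i\mu(R_i)^{-1}K_{0,i}D_{(i)}^{-1}f_i,\qquad Pg:=(K_{0,i}^*g)_i .
\]
The map $J$ is universal by parts 1 and 3 of Theorem \ref{th:whitney}. The map $P$ is universal by part 2, since $\sum_i\mu(3B\cap R_i)\le A^2\mu(B)$. As the roots are disjoint, $PJ=\Id$.
\end{proof}

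\subsection{Construction of Whitney Systems}\label{sec:constr}
\begin{lemma}\label{lem:diffuse}
If $\mu$ is not discrete, then every rooted tree has a continuous Whitney system in $X$.
\end{lemma}
\begin{proof}
The set $Y=\{x:\mu(\{x\})=0\}$ has positive measure. Call a cube $Q$ \emph{$k$-good} if $\mu(Q\cap Y)>(1-\varepsilon_k)\mu(Q)$. By martingale convergence, for each $k$ and almost every $x\in Y$, all cubes of sufficiently late generation that contain $x$ are $k$-good. Let $R$ be any $0$-good cube.

Suppose that $Q\in\cW_k$ is $k$-good, and let $t$ range over the children of $\ell(Q)$. The restriction of $\mu$ to $Q\cap Y$ is a Radon measure without point masses. Hence there are disjoint compact sets $C_t\subseteq Q\cap Y$ with
\[
(1-\varepsilon_k)p_t\mu(Q)<\mu(C_t)<p_t\mu(Q).
\]
Choose disjoint compact neighbourhoods $F_t\subseteq Q$ of the $C_t$ with $\mu(F_t)<p_t\mu(Q)$. Almost every point of $C_t$ lies in a $(k+1)$-good Whitney subcube of $Q$ that is contained in $F_t$. Finitely many of the maximal such cubes suffice for (W2). They are the successors of $Q$ with label $t$.

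It remains to find $\chi=(\chi_{Q,t})_t$. Let $\Sigma$ be the simplex of probability vectors indexed by $t$, and let $L:=Q\setminus\bigcup_tF_t$, an open set of positive measure. Consider the continuous maps $\chi:X\to\Sigma$ that equal the $t$-th vertex on $F_t$ and equal $(p_t)_t$ off $Q$. By Tietze's theorem we may prescribe in addition any constant value in $\Sigma$ on any compact subset of $L$. So the means of these maps over $L$ form a dense convex subset of $\Sigma$. Such a subset contains the relative interior of $\Sigma$, and in particular the vector with the coordinates
\begin{equation}\label{eq:rest}
\frac{p_t\mu(Q)-\mu(F_t)}{\mu(L)} .
\end{equation}
The corresponding $\chi$ satisfies (W3).
\end{proof}

\begin{lemma}\label{lem:finite}
For each $n\in\mathbb N$ there is $b_n>0$ such that every cube $R$ with $\kappa(R)<b_n$ is the root of a Whitney system of depth $n$ for $\Delta_n$.
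\end{lemma}
\begin{proof}
Let $Q\in\cA_j$ and $\kappa(Q)<s<1$. The maximal subcubes $Q'$ of $Q$ with $\mu(Q')\le s\mu(Q)$ cover $Q$ up to a null set. They satisfy $\mu(Q')\ge c_0s\mu(Q)$, and hence
\begin{equation}\label{eq:kappa}
\kappa(Q')\le\kappa(Q)/(c_0s).
\end{equation}
If $Q'\in\cA_{j+i}$, then $c_0^i\le s$. So those $Q'$ that are not Whitney subcubes lie in the boundary layer of Theorem \ref{th:christ}, point 4, with $\tau=4c_2q^{-\log s/\log c_0}$. This number tends to $0$ with $s$.

Fix $s=\sigma_k\le\varepsilon_k/4$ so small that $c_3\tau^\eta\le\varepsilon_k/2$. The Whitney subcubes among the $Q'$ then have total measure at least $(1-\varepsilon_k/2)\mu(Q)$, and each has measure at most $\varepsilon_k\mu(Q)/4$. Selecting them one at a time, we form two disjoint groups whose unions $F_t$ satisfy
\[
\tfrac12(1-\varepsilon_k)\mu(Q)\le\mu(F_t)\le\tfrac12(1-\varepsilon_k/2)\mu(Q).
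\]
For $Q\in\cW_k$ these groups are the successors with the two possible labels. On $L=Q\setminus\bigcup_tF_t$ we let $\chi_{Q,t}$ be the constant \eqref{eq:rest}; elsewhere its values are dictated by (W3). By \eqref{eq:kappa} the construction can be carried out for $k=0,\dots,n-1$ if $\kappa(R)<b_n:=\prod_{k<n}c_0\sigma_k$.
\end{proof}

\begin{lemma}\label{lem:roots}
If $\mu$ is discrete and $\kappa_X=0$, there are disjoint cubes $R_n$ with $\kappa(R_n)<b_n$ for all $n$.
\end{lemma}
\begin{proof}
It suffices to find disjoint cubes along which $\kappa$ tends to $0$. Each ball contains a cube of comparable measure, and $\kappa$ is positive on cubes. So there are cubes $S_i$ such that $\kappa(S_i)$ decreases strictly to $0$. By Ramsey's theorem we may assume that the $S_i$ are disjoint, in which case we are done, or that they form a monotone sequence.

In the second case let $S\subseteq S'$ be two consecutive terms. Since $\kappa(S)\ne\kappa(S')$, we have $\mu(S)<\mu(S')$. The first generation in which $S'$ splits contains a cube $Q\subseteq S'\setminus S$ with $\mu(Q)\ge c_0\mu(S')$. Then $\kappa(Q)\le\kappa(S')/c_0$, and the cubes $Q$ obtained from different pairs are disjoint.
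\end{proof}

\section{Classifying Vector Valued Hardy Spaces}
We now combine the two embeddings. First we identify the models, then we separate them, and finally we construct the unitary operator.

\subsection{Statement of the Main Theorems}\label{sec:statement}
\begin{theorem}\label{th:main}
Let $(X,d,\mu)$ be a space of homogeneous type with infinitely many points, of finite or infinite measure. Put
\[
Z_E:=\begin{cases}
H^1_E(\delta),&\text{(I) if $\mu$ is not discrete},\\[2pt]
\big(\sum_nH^1_{n,E}\big)_{\ell^1},&\text{(II) if $\mu$ is discrete and $\kappa_X=0$},\\[2pt]
\ell^1(E),&\text{(III) if $\mu$ is discrete and $\kappa_X>0$}.
\end{cases}
\]
There is an isomorphism $T:H^1(X)\to Z_{\mathbb R}$ such that, for every Banach space $E$, the operator $T\otimes\Id_E$ extends to an isomorphism from $H^1_E(X)$ onto $Z_E$. The norms of this extension and of its inverse are bounded independently of $E$.
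\end{theorem}

Case (I) contains the circle, $\mathbb R^n$ and all the spaces considered in \cite{MP}. An example of (II) is $\mathbb Z^n$. An example of (III) is $\{2^k:k\in\mathbb N\}\subseteq\mathbb R$ with $\mu(\{x\})=x$. For finite $X$ the space $H^1_E(X)$ is plainly isomorphic to $E^{\#X-1}$.

\begin{theorem}\label{th:distinct}
Let $E\ne\{0\}$ and suppose that $E^*$ has finite cotype. Then the three spaces $Z_E$ are pairwise non-isomorphic. Hence, for infinite spaces of homogeneous type $X$ and $Y$, the Banach spaces $H^1_E(X)$ and $H^1_E(Y)$ are isomorphic if and only if $X$ and $Y$ belong to the same case.
\end{theorem}

\begin{remark}
Some condition on $E$ is needed here. There is a separable space $E$ with the bounded approximation property that contains a complemented copy of every such space (\cite{Pel2}). For this $E$ the decomposition method shows that all three models are isomorphic to $E$.
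\end{remark}

\begin{theorem}\label{th:unitary}
Let $(X,d,\mu)$ be a compact space of homogeneous type, where $\mu(X)=1$ and $\mu$ is not discrete. There is a unitary operator $U:L^2(X)\to L^2(\Delta)$ with $U1=1$ that induces, for every Banach space $E$, an isomorphism from each of the spaces
\[
H^1_E(X),\qquad L^p_E(X)\ \ (1\le p\le\infty),\qquad C_E(X),\qquad\BMO_E(X),\qquad\VMO_E(X)
\]
onto the corresponding space on $\Delta$. The norms of all these maps and of their inverses are bounded by a constant that depends only on $X$.
\end{theorem}

\begin{remark}
1. For discrete $\mu$ no such operator exists, since $L^1(\Delta)$ does not embed into $\ell^1$.

2. The operator $U^{-1}$ maps the Haar system to an orthonormal basis of continuous functions on $X$ that is equivalent to the Haar system in all of the above norms. On $[0,1]$ the Franklin system does not have this property, since it is not equivalent to the Haar system in $L^1$ (\cite{Sjolin}).
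\end{remark}

\subsection{The Proof of Theorem \ref{th:main}}
\begin{proof}
We have to show that $H^1(X)\simeq Z$. Theorem \ref{th:cover} and Proposition \ref{prop:trees} give rooted $\gamma$-trees $\Omega_i$ with
\begin{equation}\label{eq:upper}
H^1(X)\prec\Big(\sum_iH^1(\Omega_i)\Big)_{\ell^1}.
\end{equation}
We apply Lemma \ref{lem:diffuse} and Proposition \ref{prop:embed} with $\Delta$ in place of $X$, and obtain
\begin{equation}\label{eq:indelta}
H^1(\Omega_i)\prec H^1(\delta)\qquad\text{with a constant $C_\gamma$ independent of $i$.}
\end{equation}

\textbf{Case (I).} By \eqref{eq:upper} and \eqref{eq:indelta} we have $H^1(X)\prec\ell^1(Z)$. Lemma \ref{lem:diffuse} and Proposition \ref{prop:embed} give $Z\prec H^1(X)$, and Proposition \ref{prop:trees} gives $\ell^1(Z)\prec Z$. So Lemma \ref{lem:pel} applies.

\textbf{Case (II).} Now the $\Omega_i$ can be taken finite. Fix $i$, and let $J,P$ realize \eqref{eq:indelta}. The norms of $H^1_E(\Omega_i)$ and $L^1_E(\Omega_i)$ are equivalent on functions of mean zero, uniformly in $E$. Hence every operator on the finite dimensional space $H^1(\Omega_i)$ is universal. Since $P$ is bounded on $L^1$, the operators $P\E_nJ$ converge to the identity, and by finite dimensionality they do so in the norm $\|\cdot\|_u$. For all large $n$ the pair $\E_nJ$, $(P\E_nJ)^{-1}P$ therefore shows that $H^1(\Omega_i)\prec H^1_n$ with constant $2C_\gamma$. Choosing different $n$ for different $i$, we get $H^1(X)\prec Z\prec\ell^1(Z)$.

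In the same way, $\ell^1(Z)\prec Z$ follows from $H^1_n\prec H^1_{n'}$ for $n\le n'$. Finally, Lemmas \ref{lem:finite} and \ref{lem:roots} and Proposition \ref{prop:embed} give $Z\prec H^1(X)$. Again Lemma \ref{lem:pel} applies.

\textbf{Case (III).} By Theorem \ref{th:cover} and Proposition \ref{prop:trees} there are universal operators $J:H^1(X)\to\ell^1$ and $P:\ell^1\to H^1(X)$ with $PJ=\Id$. An infinite dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$ (\cite{Pel}). So there is a scalar isomorphism $T:H^1(X)\to\ell^1$. Every bounded operator on $\ell^1$ is universal. Hence $T=(TP)J$ and $T^{-1}=P(JT^{-1})$ are universal.
\end{proof}

\subsection{The Proof of Theorem \ref{th:distinct}}
For a cell $I$ of $\Delta$ let $|I|$ be its measure, and let $h_I$ be the Haar function with the values $\pm1$ on the children of $I$. Then $\|h_I\|_{H^1(\delta)}=|I|$, and $h_I$ has norm $1$ as a functional on $H^1(\delta)$. We use the standard inequality $\|f\|_{H^1(\delta)}\le C_0\|f\|_2$ for $f$ of mean zero (\cite{CW}). We also use that the average of $\|\sum\pm x_j\|$ over all signs is at least $\max\|x_j\|$.

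\begin{lemma}\label{lem:cotype}
Let $F$ be a Banach space whose dual has finite cotype, and let $\varepsilon>0$. There is $N$ such that, for each operator $S:F\to H^1(\delta)$ of norm at most $1$, at most $N$ cells $I$ satisfy $\|S^*h_I\|>\varepsilon$.
\end{lemma}
\begin{proof}
For an atom $a$ on $I'$ we have $|\langle a,h_I\rangle|\le|I|/|I'|$ if $I\subseteq I'$, and $\langle a,h_I\rangle=0$ otherwise. So a finite sum $\sum\pm h_I$ over a chain, or over disjoint cells, is a functional of norm at most $2$. By the cotype inequality in $F^*$, the chains and the disjoint families among the cells in question have at most $N_0=N_0(F,\varepsilon)$ members. Removing the maximal cells $N_0$ times exhausts the collection. Thus $N=N_0^2$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:distinct}]
If a subspace $H$ of $H^1(\delta)$ is isomorphic to a complemented subspace of $(\sum F_i)_{\ell^1}$, there are operators $J_i:H\to F_i$ and $S_i:F_i\to H$ with
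\begin{equation}\label{eq:factor}
f=\sum_iS_iJ_if,\qquad\sum_i\|J_if\|\le\lambda\|f\|,\qquad\|S_i\|\le1 .
\end{equation}

\textbf{Step 1.} Suppose that $\ell^1(E)$ is isomorphic to one of the other two models. Then \eqref{eq:factor} holds with $H=H^1_n$ and $F_i=E$, where $\lambda$ is independent of $n$. For the cells with $|I|>2^{-n}$ put $\Lambda_I:=\{i:\|S_i^*h_I\|>1/(2\lambda)\}$. From $|I|=\sum_i\langle J_ih_I,S_i^*h_I\rangle$ we get
\[
\sum_{i\in\Lambda_I}\|J_ih_I\|\ge|I|/2 .
\]
By Lemma \ref{lem:cotype} each $i$ lies in at most $N$ of the sets $\Lambda_I$, with $N$ independent of $n$. Apply \eqref{eq:factor} to $\sum_I\pm h_I$ and average over the signs. This gives
\[
\lambda C_0\sqrt n\ge\sum_i\max_I\|J_ih_I\|\ge\frac1N\sum_I\sum_{i\in\Lambda_I}\|J_ih_I\|\ge\frac n{2N},
\]
which fails for large $n$.

\textbf{Step 2.} Suppose that $H^1_E(\delta)$ is isomorphic to $(\sum H^1_{n,E})_{\ell^1}$. Then \eqref{eq:factor} holds with $H=H^1(\delta)$ and $F_i=H^1_{i,E}$. Each $F_i$ is isomorphic to a finite power of $E$. So Lemma \ref{lem:cotype} shows that $\|S_i^*h_I\|\to0$ as $|I|\to0$, for each fixed $i$.

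We can therefore choose alternately levels $k_1<k_2<\cdots$ and indices $0=i_0<i_1<\cdots$ such that, whenever $|I|=2^{-k_j}$,
\[
\|S_i^*h_I\|\le\frac1{4\lambda}\quad\text{for }i\le i_{j-1},\qquad\sum_{i>i_j}\|J_ih_I\|\le\frac{|I|}4 .
\]
With $\Lambda_j=\{i:i_{j-1}<i\le i_j\}$ we then have $\sum_{i\in\Lambda_j}\langle S_iJ_ih_I,h_I\rangle\ge|I|/2$. By averaging over signs we find $g_j=\sum_{|I|=2^{-k_j}}\pm h_I$ with $\sum_{i\in\Lambda_j}\langle S_iJ_ig_j,g_j\rangle\ge1/2$. Since $|g_j|=1$, this gives $\sum_{i\in\Lambda_j}\|J_ig_j\|\ge1/2$. The $g_j$ are orthonormal. Applying \eqref{eq:factor} to $\sum_{j\le n}\pm g_j$ and averaging, we obtain
\[
\lambda C_0\sqrt n\ge\sum_i\max_{j\le n}\|J_ig_j\|\ge n/2 ,
\]
which again fails for large $n$. The last assertion of the theorem now follows from Theorem \ref{th:main}.
\end{proof}

\subsection{The Proof of Theorem \ref{th:unitary}}
In this subsection all spaces are compact and carry probability measures. We write $\E f$ for the constant function $\int f$, on whichever space is required.

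\begin{definition}
An operator $T:L^2(X)\to L^2(Y)$ is \emph{admissible} if each of $T$ and $T^*$ is bounded in the $L^1$ norm, is universal between the spaces $H^1$, and preserves continuity. Its \emph{admissible norm} is the maximum of the two $L^1$ norms and the two universal norms.
\end{definition}

The admissible norm dominates the norm on $L^\infty$. Hence products, adjoints and absolutely convergent series of admissible operators are admissible.

\begin{lemma}\label{lem:isom}
If $\mu$ is not discrete, there are admissible isometric embeddings $S:L^2(\Delta)\to L^2(X)$ and $T:L^2(X)\to L^2(\Delta)$ with $S1=1$ and $T1=1$.
\end{lemma}
\begin{proof}
Let $\Omega$ be a rooted tree, and take a continuous Whitney system for it in $X$. By Theorem \ref{th:whitney} the operators $K_0$ and $D=\E+\mu(R)^{-1}K_0^*K_0$ are admissible, and $\Id-D$ has admissible norm at most $1/2$. By the binomial series $D^{-1/2}$ is admissible. It commutes with $\E$ and fixes $1$. The range of $K_0$ consists of functions of mean zero, and
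\[
\mu(R)^{-1}D^{-1/2}K_0^*K_0D^{-1/2}=\Id-\E .
\]
Therefore $\E+\mu(R)^{-1/2}K_0D^{-1/2}$ is an admissible isometry from $L^2(\Omega)$ into $L^2(X)$ that fixes $1$.

For $\Omega=\Delta$ this is $S$. To get $T$, let $\Omega$ be the tree of Theorem \ref{th:cover}, and carry out the construction with $\Delta$ in place of $X$. Then compose with $\Psi$, which is an admissible isometry by that theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unitary}]
\textbf{Step 1:} Definition of $U$.
We make the decomposition method explicit. Let $I_k\subseteq\Delta$, $k\ge1$, be the cell of the sequences whose first $1$ is in position $k$. Let $\iota_k:I_k\to\Delta$ delete the first $k$ coordinates, and put
\[
V_kf:=2^{k/2}1_{I_k}\,f\circ\iota_k,\qquad P:=T(\Id-SS^*)T^* .
\]
The $V_k$ are isometries of $L^2(\Delta)$ with orthogonal ranges. The operator $P$ is an admissible orthogonal projection with $P1=0$. Let $\mathcal H_k$ be the range of $V_kP$, and define
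\[
W:=\Id+\sum_{k\ge1}(V_{k+1}-V_k)PV_k^*,\qquad U:=WS^*+V_1PT .
\]
The operator $W$ maps $\mathcal H_k$ isometrically onto $\mathcal H_{k+1}$, and it is the identity on the orthogonal complement of all the $\mathcal H_k$. So it is an isometry onto $\mathcal H_1^\perp$. Since $PT=T(\Id-SS^*)$, the operator $U$ maps the range of $S$ isometrically onto $\mathcal H_1^\perp$, and it maps the orthogonal complement of that range isometrically onto $\mathcal H_1$. Thus $U$ is unitary. Each $V_k^*1$ is constant, so $U1=1$.

\medskip\noindent\textbf{Step 2:} $U$ is admissible.
The operators $2^{k/2}V_k$ are contractions on $L^1$ and on $H^1_E(\delta)$, and $\sum_k2^{-k/2}\|V_k^*f\|_1=\|f\|_1$. We claim that each atom $a$ on a cell $I$ satisfies
\begin{equation}\label{eq:swindle}
\sum_k2^{-k/2}\|PV_k^*a\|_{H^1_E(\delta)}\le2\|P\|_u .
\end{equation}
If $I\subseteq I_k$ for some $k$, then $2^{-k/2}V_k^*a$ is an atom and the other terms vanish. Otherwise $I$ consists of the sequences that start with $l$ zeros, for some $l\ge0$. Then $2^{-k/2}V_k^*a$ vanishes for $k\le l$ and is bounded by $2^{l-k}$ for $k>l$. As $P1=0$, we may subtract its mean, and \eqref{eq:swindle} follows.

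These estimates show that $W$, $W^*$, $V_1P$ and $PV_1^*$ are bounded on $L^1$ and universal on $H^1(\delta)$. The last two clearly preserve continuity. Let $f\in C(\Delta)$ and $|j-k|\le1$. The function $V_jPV_k^*f$ is continuous and vanishes off $I_j$. It is bounded by $\sqrt2\,\|P\|_{L^\infty\to L^\infty}$ times the oscillation of $f$ on $I_k$, and this oscillation tends to $0$. Hence the series for $Wf$ and $W^*f$ converge uniformly. So $W$, $V_1P$ and $U$ are admissible.

\medskip\noindent\textbf{Step 3:} The vector valued spaces.
By admissibility, $U$ and $U^{-1}=U^*$ are bounded on $H^1_E$, $L^1_E$ and $L^\infty_E$. By interpolation they are bounded on all $L^p_E$. They preserve $C_E$, because $C\otimes E$ is dense in it.

The norm of $f\in L^1_E$ in $\BMO_E$ lies between the supremum of $|\int\langle f,a\rangle|$ over all $E^*$-valued atoms $a$ and twice this supremum. We claim that
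\begin{equation}\label{eq:dual}
\Big|\int\langle f,g\rangle\Big|\le4\|f\|_{\BMO_E}\|g\|_{H^1_{E^*}}\qquad\text{for bounded }g\in H^1_{E^*}.
\end{equation}
For bounded $f$ this holds with constant $1$, by termwise integration of an atomic decomposition of $g$. In general we compose $f$ with the radial retraction onto a large ball of $E$. This retraction is $2$-Lipschitz, so the $\BMO_E$ norm grows at most by a factor $4$. Dominated convergence gives \eqref{eq:dual}.

Now apply \eqref{eq:dual} to $g=U^*a$ and use $\int\langle Uf,a\rangle=\int\langle f,U^*a\rangle$. We obtain $\|Uf\|_{\BMO_E}\le8\|U^*\|_u\|f\|_{\BMO_E}$, and the same argument applies to $U^*$. The assertion for $\VMO_E$ follows from those for $C_E$ and $\BMO_E$.
\end{proof}

\paragraph{Closing Remark.}
The $\UMD$ condition cannot be removed from the $T(1)$ theorem of \cite{MP}, because it is necessary for the boundedness of the Hilbert transform on $L^p_E$ (\cite{Bourgain}). Our results show that the classification of the atomic spaces $H^1_E(X,d,\mu)$ is independent of such estimates. The usual passage from atomic to analytic Hardy spaces does use the Hilbert transform, and we make no assertion about the analytic spaces when $E$ is not a $\UMD$ space.

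\end{document}
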